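\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Q}{\textup{($\mathsf{Q}$)}}

\begin{document}

\title[Quotients and descent for topological algebras]{Quotients and effective descent morphisms of topological algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Vc$ be a variety of universal algebras and $\Top(\Vc)$ the category of topological $\Vc$-algebras. We prove that $\Top(\Vc)$ is regular if and only if all its descent morphisms are effective, if and only if $\Vc$ is a Mal'tsev variety. The same holds for Hausdorff algebras. We also determine all varieties that satisfy the conclusion of Mal'tsev's theorem of 1954, that every quotient of a topological algebra is a topological algebra for the quotient topology. They are the varieties in which each operation either depends on at most one variable or factors through maps admitting an approximate Mal'tsev operation. In the presence of a unit, or of an idempotent term other than a projection, this forces a Mal'tsev term.
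\end{abstract}

\maketitle

\section{Introduction}

Forming quotients is harmless for topological groups, and delicate for many other topological algebras. Mal'tsev \cite{Maltsev} isolated the reason for the good behaviour of groups. Suppose that a variety $\Vc$ has a term $\mu$ with
\[
\mu(x,y,y)=x=\mu(y,y,x).
\]
Then all quotient homomorphisms of topological $\Vc$-algebras are open, and consequently $\Vc$ has the following property:
\begin{itemize}
\item[\Q] \emph{For every topological $\Vc$-algebra $E$ and every congruence $\theta$ on $E$, the operations of $E/\theta$ are continuous for the quotient topology.}
\end{itemize}
This theorem is what opens topological algebra to the methods of categorical algebra. It implies that the category $\Top(\Vc)$ of topological $\Vc$-algebras is regular \cite{JP}. Everaert \cite{Everaert} showed that $\Top(\Vc)$ is even \emph{almost exact} in the sense of \cite{JS-Goursat}: it is regular, and each of its regular epimorphisms is an effective descent morphism. He proved the same for the category $\Reg(\Top(\Vc))$ of regular epimorphisms in $\Top(\Vc)$, and for the iterates $\Reg^n(\Top(\Vc))$.

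This article determines how much of the hypothesis is needed. One might expect it to be far too strong. Without topology, every variety is exact, and $\Reg(\Vc)$ is almost exact for all Goursat varieties \cite{JS-Goursat} and all ideal determined varieties \cite{Everaert}. The only converse of Mal'tsev's theorem known to us is due to Taylor \cite[Theorem 2.1]{Taylor} (see also the recent account \cite{SS}): if all quotient homomorphisms are open, then $\Vc$ has a Mal'tsev term. But openness is much more than is required. An effective descent morphism need not be open, and every variety of unary algebras satisfies \Q.

We prove two theorems, valid for arbitrary varieties. The first is a dichotomy (Theorem \ref{descenttheorem}). If $\Vc$ is a Mal'tsev variety, then the three classes
\[
\{\text{effective descent morphisms}\}\subseteq\{\text{descent morphisms}\}\subseteq\{\text{regular epimorphisms}\}
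\]
coincide in $\Top(\Vc)$. For every other variety \emph{both} inclusions are strict. In particular, the topological Mal'tsev algebras of \cite{JP,Everaert} are the only examples of their kind. The second theorem characterises \Q{} by identities (Theorem \ref{quotienttheorem}). Here the answer is not the Mal'tsev condition, but it reduces to that condition for monoids, for Goursat and ideal determined varieties, and for every variety with an idempotent term that is not a projection.

When $\Vc$ is the variety of sets, the strictness of the two inclusions is known: see Day and Kelly \cite{DK} and Reiterman and Tholen \cite{RT}, and the explanation by lifting of chains in \cite{JS-preorders}. Our counterexamples contain the same kind of configuration, a convergent sequence of convergent sequences as in Arens' space \cite{Arens}. The difficulty is that the operations of $\Vc$ force many further nets to converge. We control these by means of restricted products, a construction borrowed from the theory of locally compact groups \cite{Braconnier}. The identities that emerge are, up to a parameter, those of the approximate Mal'tsev operations of Bourn and Z.~Janelidze \cite{BJ}.

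We now fix the terminology, following \cite{JST,JT}. Let $p\colon E\to B$ be a morphism in a category $\Ac$ with pullbacks. A \emph{discrete fibration} over the kernel pair of $p$ is a morphism of equivalence relations
\[
\xymatrix{
S \ar@<0.5ex>[r] \ar@<-0.5ex>[r] \ar[d] & C \ar[d]\\
E\times_BE \ar@<0.5ex>[r] \ar@<-0.5ex>[r] & E}
\]
in which the two squares are pullbacks. A morphism $D\to B$ gives one, with $C=E\times_BD$ and $S$ the kernel pair of $C\to D$. This defines a functor $K^p$ from $(\Ac\downarrow B)$ to the category of such discrete fibrations.

\begin{definition}
The morphism $p$ is a \emph{descent morphism} if $K^p$ is full and faithful, and an \emph{effective descent morphism} if $K^p$ is an equivalence (equivalently, if the pullback functor $p^*$ is monadic).
\end{definition}

Varieties are one-sorted and finitary, with any number of operations. A topological algebra is an algebra with a \emph{compatible} topology, meaning one for which each operation is continuous. No separation axiom is assumed, and $\Haus(\Vc)$ denotes the full subcategory of $\Top(\Vc)$ of Hausdorff algebras. Finite limits in both categories are formed as for spaces.

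Compatible topologies are closed under suprema and under inverse images along homomorphisms. So if $q\colon E\to B$ is a surjective homomorphism and $E$ is a topological algebra, there is a finest compatible topology on $B$ making $q$ continuous. A homomorphism $h$ from $B$ to a topological algebra is then continuous exactly when $hq$ is. The regular epimorphisms of $\Top(\Vc)$ are the surjections whose codomain carries this topology. If $E$ and $B$ are Hausdorff, such a surjection is a regular epimorphism in $\Haus(\Vc)$ as well. Every surjective homomorphism in $\Top(\Vc)$ that is a quotient map is a regular epimorphism, and \Q{} asserts the converse.

The following known facts will be used.

\begin{lemma}\label{known}
\begin{enumerate}
\item \cite{JST} The descent morphisms of a finitely complete category are its pullback-stable regular epimorphisms.
\item \cite{Maltsev,Taylor} A Mal'tsev variety $\Vc$ satisfies \Q, and the regular epimorphisms of $\Top(\Vc)$ are the open surjections.
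\item \cite[Theorem 2.3 and Sections 3.3, 3.4]{Everaert} If $\Vc$ is a Mal'tsev variety, then $\Top(\Vc)$ and all the categories $\Reg^n(\Top(\Vc))$ are almost exact.
\end{enumerate}
\end{lemma}

\section{Main results}

We fix a variety $\Vc$ and write $F(X)$ for its free algebra on a set $X$. Terms are identified with elements of free algebras, so that an equality of terms is an identity of $\Vc$. A term \emph{depends} on a variable if replacing that variable by a new one changes the term. When we define a homomorphism between free algebras, the generators that are not mentioned are fixed. ``Almost all'' means all but finitely many.

\begin{definition}
A term $f(x,\bar c)$ is \emph{Mal'tsev in $x$} if there is a term $t(x,y,w,\bar c)$, called a \emph{witness}, such that
\[
t(x,y,y,\bar c)=f(x,\bar c)=t(y,y,x,\bar c).
\]
A binary term $u(x,z)$ that is Mal'tsev in $x$ is called an \emph{approximation}.
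\end{definition}

It does not matter whether a witness involves additional variables, since $x$ may be substituted for them. The following rules are immediate.
\begin{itemize}
\item[(a)] A term that does not depend on $x$ is Mal'tsev in $x$.
\item[(b)] If $f_1,\dots,f_k$ are Mal'tsev in $x$, then so is $g(f_1,\dots,f_k)$, for any term $g$.
\item[(c)] If $f(x,\bar c)$ is Mal'tsev in $x$, then so is $f(s(x,\bar c),\bar c)$, for any term $s$. A witness is $t(s(x,\bar c),s(y,\bar c),s(w,\bar c),\bar c)$.
\item[(d)] If $f(x,\bar c)$ is Mal'tsev in $x$, then $f(x,z,\dots,z)$ is an approximation.
\end{itemize}
In particular, the approximations form a subalgebra $G$ of $F(x,z)$, which contains $z$. We need two more subalgebras:
\begin{align*}
M&=\{m\in F(x,y,w,z)\mid m(y,y,w,z)\in F(w,z)\},\\
M'&=\{m(x,y,y,z)\mid m\in M\}\subseteq F(x,y,z).
\end{align*}
Note that $w,z\in M$ and $y,z\in M'$. Substituting $w$ for $y$ fixes $F(w,z)$, so
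\begin{equation}\label{M}
m(y,y,w,z)=m(w,w,w,z)\qquad\text{for all } m\in M.
\end{equation}

\begin{lemma}\label{terms}
We have $M'\cap F(x,z)\subseteq G$. If $\Vc$ is not a Mal'tsev variety, then $x\notin G$ and $x\notin M'$.
\end{lemma}
\begin{proof}
If $u(x,z)=m(x,y,y,z)$ with $m\in M$, then $m(y,y,w,z)=u(w,z)$ by \eqref{M}. Hence $m$ is a witness for $u$. If $x\in G$, with witness $t$, then $t(x,y,w,x)$ is a Mal'tsev term.
\end{proof}

To detect these subalgebras topologically we use restricted products. Let $A$ be a topological algebra and $K$ a clopen subalgebra. We write $\Pi(A,K)$ for the algebra of all sequences $(c_i)_{i\in\N}$ in $A$ with $c_i\in K$ for almost all $i$. Its basic open sets are the products $\prod_iU_i$, where each $U_i$ is open in $A$ and $U_i=K$ for almost all $i$.

\begin{lemma}\label{restricted}
$\Pi(A,K)$ is a topological algebra, and its projections are continuous. If $A$ is zero-dimensional and metrisable, then so is $\Pi(A,K)$.
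\end{lemma}
\begin{proof}
Let $f$ be an operation and $\prod U_i$ a basic neighbourhood of $f(c^1,\dots,c^r)$. Choose a finite set $S\subseteq\N$ outside of which $U_i=K$ and all $c^k_i$ lie in $K$. For $i\in S$, choose open neighbourhoods $W^k_i$ of $c^k_i$ with $f(W^1_i,\dots,W^r_i)\subseteq U_i$. For $i\notin S$, put $W^k_i=K$. Then $f$ maps $\prod W^1_i\times\dots\times\prod W^r_i$ into $\prod U_i$.

The remaining claims hold because $\Pi(A,K)$ is the topological sum, over the finite sets $S$, of the product spaces $(A\setminus K)^S\times K^{\N\setminus S}$.
\end{proof}

All our counterexamples are built from one topological algebra $R$, depending on an integer $n\geq0$. As an algebra, $R$ is free on the generators
\[
y,\quad w,\quad z,\quad x_j,\quad v^1_j,\dots,v^n_j\qquad(j\in\N).
\]
Put $\bar v=(v^1,\dots,v^n)$, and consider the discrete algebras
\[
\Phi=F(x,y,w,\bar v,z)\quad\text{and}\quad\Phi_0=F(x,y,w,z).
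\]
For each $j$, define $\rho_j\colon R\to\Phi$ by
\[
x_j\mapsto x,\quad v^k_j\mapsto v^k,\qquad x_l\mapsto y,\quad v^k_l\mapsto w\quad(l\neq j).
\]
An element of $R$ involves only finitely many generators, so the $\rho_j$ are the components of a homomorphism $\rho\colon R\to\Pi(\Phi,\Phi_0)$.

Call a homomorphism from $R$ to a discrete algebra \emph{tame} if it sends almost all $x_j$ to the image of $y$. We give $R$ the coarsest topology for which $\rho$ and all tame homomorphisms are continuous. Let $r_m$ be the tame homomorphism, from $R$ to its discrete copy, that sends $x_j$ to $y$ for $j\geq m$. Every tame homomorphism factors through some $r_m$, and the $r_m$ separate the points of $R$. Hence $R$ is a zero-dimensional metrisable topological algebra. It has the following properties.
\begin{itemize}
\item[(R1)] The sequence $(x_j)$ converges to $y$.
\item[(R2)] Each point has a neighbourhood $W$ with $\rho_j(W)\subseteq\Phi_0$ for almost all $j$.
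\end{itemize}
Indeed, (R2) follows from the continuity of $\rho$. For (R1), observe that the $\rho(x_j)$ lie in $\Phi_0^\N$ and converge coordinatewise to $\rho(y)$.

Each $\rho_j$ is tame, and so is the homomorphism $\lambda\colon R\to F(y,w,z)$ that sends every $x_j$ to $y$ and every $v^k_j$ to $w$. Thus
\[
R_0=\lambda^{-1}(F(w,z))
\]
is a clopen subalgebra of $R$. It contains $w$, $z$ and all $v^k_j$.

\begin{lemma}\label{open}
If $H$ is a subalgebra of $\Phi$ containing $M$, then
\[
R_H=\{e\in R_0\mid\rho_j(e)\in H\text{ for all }j\}
\]
is a clopen subalgebra of $R$ containing $w$ and $z$.
\end{lemma}
\begin{proof}
Only openness needs proof. The homomorphism $\lambda$ equals $\rho_j$ followed by the substitution $x\mapsto y$, $v^k\mapsto w$. Therefore
\[
e\in R_0\ \text{ and }\ \rho_j(e)\in\Phi_0\quad\Longrightarrow\quad\rho_j(e)\in M.
\]
By (R2), a given point of $R_H$ thus has a neighbourhood $W\subseteq R_0$ with $\rho_j(W)\subseteq H$ for almost all $j$. The finitely many other $\rho_j$ are locally constant, so after shrinking $W$ we have $W\subseteq R_H$.
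\end{proof}

For $c\in R$, let $[c]_i$ be the sequence with $c$ in place $i$ and $z$ elsewhere. Let $\z$ be the constant sequence with value $z$.

\begin{lemma}\label{arens}
Let $K$ be a clopen subalgebra of $R$ containing $w$ and $z$, and let $E$ be a subspace of $\Pi(R,K)$ containing all $[c]_i$.
\begin{enumerate}
\item If $U$ is a neighbourhood of $\z$ in $E$, then for almost all $i$ we have $[c]_i\in U$ for every $c\in K$.
\item Let $q\colon E\to Y$ be a continuous map with $q[y]_i=q[w]_i$ for all $i$. If $O$ is a neighbourhood of $q(\z)$, then for almost all $i$ there is a $j$ with $q[x_j]_i\in O$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from the form of the basic open sets. For the second we may assume that $O$ is open. By (1), it contains $q[w]_i=q[y]_i$ for almost all $i$. By (R1), $[x_j]_i$ converges to $[y]_i$ as $j\to\infty$.
\end{proof}

Let $L\subseteq R$ be the subalgebra generated by $y$, $z$ and the $x_j$, with the subspace topology. Define a retraction $\pi\colon R\to L$ by $w\mapsto y$ and $v^k_j\mapsto x_j$. It is continuous. Indeed, $\varphi\pi$ is tame whenever $\varphi$ is, and $\rho\pi$ takes its values in the product space $\Phi_0^\N$ and has tame components.

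We can now separate the three classes of morphisms.

\begin{proposition}\label{notstable}
If $\Vc$ is not a Mal'tsev variety, then both $\Top(\Vc)$ and $\Haus(\Vc)$ contain a regular epimorphism whose pullback along the inclusion of a subalgebra is not a regular epimorphism.
\end{proposition}
\begin{proof}
Take $n=0$ and $E=\Pi(R,R_0)$. Let $q\colon E\to B$ be the surjection onto the image of the homomorphism $E\to L^\N$ that applies $\pi$ in each coordinate. Give $B$ the finest compatible topology making $q$ continuous. This topology refines the product topology, so $B$ is Hausdorff and $q$ is a regular epimorphism in both categories.

Let $L_1\subseteq L$ be the subalgebra generated by $z$ and the $x_j$. Put $A=B\cap L_1^\N$ and $P=q^{-1}(A)$, with the topologies induced by $B$ and $E$. Then $q\colon P\to A$ is the pullback of $q$ along $A\to B$. Define $\eta\colon L\to F(x,z)$ by sending $y$ and all $x_j$ to $x$. We claim that
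\begin{equation}\label{inG}
e\in R_0\ \text{ and }\ \pi(e)\in L_1\quad\Longrightarrow\quad\eta\pi(e)\in G.
\end{equation}
Let $m\in\Phi_0$ be obtained from $e$ by replacing every $x_j$ by $x$. Then $m(y,y,w,z)=\lambda(e)$, so $m\in M$. The term $m(x,y,y,z)$ is obtained from $\pi(e)$ by replacing every $x_j$ by $x$. Since $\pi(e)\in L_1$, it equals $\eta\pi(e)$. Hence $\eta\pi(e)\in M'\cap F(x,z)$, and \eqref{inG} follows from Lemma \ref{terms}.

By \eqref{inG}, applying $\eta$ in each coordinate gives a homomorphism
\[
h\colon A\to\Pi(F(x,z),G),
\]
where $F(x,z)$ is discrete. The composite $hq$ is continuous on $P$. To see this, let $e\in P$ and let $\prod U_i$ be a basic neighbourhood of $hq(e)$. Choose a finite set $S$ outside of which $U_i=G$ and $e_i\in R_0$. As $\eta\pi$ is tame, the conditions
\[
\eta\pi(e'_i)=\eta\pi(e_i)\quad(i\in S),\qquad e'_i\in R_0\quad(i\notin S)
\]
on $e'\in P$ define a neighbourhood of $e$. By \eqref{inG}, it is mapped into $\prod U_i$.

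If $P\to A$ were a regular epimorphism, $h$ would therefore be continuous. However, Lemma \ref{arens} shows that $q(\z)\in A$ lies in the closure of the set of points $q[x_j]_i\in A$. The $i$-th coordinate of $hq[x_j]_i$ is $x$, which is not in $G$. So none of the points $hq[x_j]_i$ lies in the neighbourhood $G^\N$ of $hq(\z)$, and $h$ is not continuous.
\end{proof}

\begin{proposition}\label{noteffective}
If $\Vc$ is not a Mal'tsev variety, then there is a morphism between zero-dimensional metrisable $\Vc$-algebras that is a descent morphism, but not an effective one, in both $\Top(\Vc)$ and $\Haus(\Vc)$.
\end{proposition}
\begin{proof}
Take $n=1$, and write $v$ and $v_j$ for $v^1$ and $v^1_j$. Put
\begin{align*}
B&=\{b\in L^\N\mid b_i\in F(z)\text{ for almost all }i\},\\
E&=\{e\in\Pi(R,R_0)\mid\pi(e_i)\in F(z)\text{ for almost all }i\},
\end{align*}
with the topologies induced by the product $L^\N$ and by $\Pi(R,R_0)$. Let $p\colon E\to B$ apply $\pi$ in each coordinate.

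\emph{Step 1: $p$ is a descent morphism.} As sets, $B\subseteq E$, and $p(b)=b$ for $b\in B$. We show that $p$ sends each neighbourhood of $b$ in $E$ to a neighbourhood of $b$ in $B$. Consider a basic neighbourhood $U=E\cap\prod U_i$, with $U_i=R_0$ outside a finite set $S$. Let $b'\in B$ satisfy $b'_i\in U_i$ for $i\in S$. Since $R_0$ contains $w$, $z$ and the $v_j$, we have $\pi(R_0)=L$. Put $e_i=b'_i$ for $i\in S$, and for $i\notin S$ choose $e_i\in R_0$ with $\pi(e_i)=b'_i$. Then $e\in U$ and $p(e)=b'$, as required.

Now let $g\colon A\to B$ be any morphism and $a\in A$. The projection $E\times_BA\to A$ sends the neighbourhood of $(g(a),a)$ determined by $U\times W$ onto $W\cap g^{-1}(p(U))$, which is a neighbourhood of $a$. Hence this projection is a quotient map. So $p$ is a pullback-stable regular epimorphism, and Lemma \ref{known}(1) applies.

\emph{Step 2: a discrete fibration.} Consider the subalgebra
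\[
L_0=\{c\in L\mid\rho_j(c)\in M'\text{ for all }j\}
\]
of $L$. It contains $y$ and $z$. By Lemma \ref{terms}, it contains none of the $x_j$. Define $\gamma\colon\Phi\to F(x,y,z)$ by $w\mapsto y$ and $v\mapsto x$, and put $H=\gamma^{-1}(M')$. Then $M\subseteq H$, and one checks on generators that $\gamma\rho_j=\rho_j\pi$. Thus
\[
R_H=R_0\cap\pi^{-1}(L_0),
\]
and this subalgebra is clopen by Lemma \ref{open}. Since $F(z)\subseteq L_0$, the set $E$ is contained in $\Pi(R,R_H)$. Let $C$ be the algebra $E$ with the topology induced by $\Pi(R,R_H)$. It is finer than the topology of $E$, because $R_H\subseteq R_0$.

Call a net $(b^\alpha)$ in $B$ \emph{bounded} if there are an index $\alpha_0$ and a finite set $S$ such that $b^\alpha_i\in L_0$ for all $\alpha\geq\alpha_0$ and $i\notin S$. We claim that
\begin{equation}\label{nets}
e^\alpha\to e\text{ in }C\quad\Longleftrightarrow\quad e^\alpha\to e\text{ in }E\text{ and }(p(e^\alpha))\text{ is bounded}.
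\end{equation}
For ``$\Rightarrow$'', use a neighbourhood of $e$ of the form $R^S\times R_H^{\N\setminus S}$. For ``$\Leftarrow$'', write a basic neighbourhood of $e$ in $C$ as $\prod_{i\in T}U_i\times R_H^{\N\setminus T}$, with $T$ finite and containing the set $S$ given by boundedness. The net lies eventually in $\prod_{i\in T}U_i\times R_0^{\N\setminus T}$, and eventually $\pi(e^\alpha_i)\in L_0$ for all $i\notin T$. This proves \eqref{nets}.

Boundedness depends only on the image of a net in $B$. So by \eqref{nets}, the identity maps $C\times_BC\to C\times_BE$ and $C\times_BC\to E\times_BC$ are homeomorphisms. This says that
\[
\xymatrix{
C\times_BC \ar@<0.5ex>[r] \ar@<-0.5ex>[r] \ar[d] & C \ar[d]\\
E\times_BE \ar@<0.5ex>[r] \ar@<-0.5ex>[r] & E}
\]
is a discrete fibration over the kernel pair of $p$. All its objects are Hausdorff.

\emph{Step 3: it does not descend.} Suppose that $C\cong E\times_BD$ over $E$ for some morphism $D\to B$, and let $d\colon C\to D$ be the projection. As $C\to E$ is injective and $p$ is surjective, $D\to B$ is injective. Therefore
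\[
d[y]_i=d[w]_i\quad\text{and}\quad d[x_j]_i=d[v_j]_i\qquad\text{for all }i,j.
\]
The neighbourhood $C\cap R_H^\N$ of $\z$ in $C$ must contain a set $U\cap d^{-1}(O)$, where $U$ is a neighbourhood of $\z$ in $E$ and $O$ a neighbourhood of $d(\z)$ in $D$. By Lemma \ref{arens}(1), applied to $E$, for almost all $i$ the set $U$ contains every $[v_j]_i$. By Lemma \ref{arens}(2), applied to $C$, for almost all $i$ there is a $j$ with $d[v_j]_i=d[x_j]_i\in O$. Hence some $[v_j]_i$ lies in $R_H^\N$. Then $v_j\in R_H$ and $x_j=\pi(v_j)\in L_0$, a contradiction.
\end{proof}

Together with the known positive results, these propositions give our first theorem.

\begin{theorem}\label{descenttheorem}
Let $\Vc$ be a variety, and let $\Ac$ be either $\Top(\Vc)$ or $\Haus(\Vc)$. The following conditions are equivalent:
\begin{enumerate}
\item $\Vc$ is a Mal'tsev variety;
\item $\Ac$ is a regular category;
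\item every descent morphism in $\Ac$ is effective;
\item every regular epimorphism in $\Ac$ is an effective descent morphism.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{notstable} and \ref{noteffective} give (2)$\Rightarrow$(1) and (3)$\Rightarrow$(1), and Lemma \ref{known}(1) gives (4)$\Rightarrow$(3). For $\Top(\Vc)$, Lemma \ref{known}(3) says that (1) implies (2) and (4). It remains to transfer this to $\Haus(\Vc)$, so assume (1).

The image of an open quotient map is Hausdorff when its kernel relation is closed. By Lemma \ref{known}(2), $\Haus(\Vc)$ is therefore closed in $\Top(\Vc)$ under coequalisers of kernel pairs. So it is regular, and its regular epimorphisms are the open surjections.

Let $p\colon E\to B$ be one of these. A discrete fibration in $\Haus(\Vc)$ over the kernel pair of $p$ comes from a morphism $D\to B$ in $\Top(\Vc)$ for which $C=E\times_BD$ is Hausdorff. We must show that $D$ is Hausdorff. The projection $C\to D$ is an open surjection. Its kernel relation is the equaliser of the two continuous maps $C\times_BC\to C$ that send $((e,d),(e',d'))$ to $(e,d)$ and to $(e,d')$. This equaliser is closed in $C\times_BC$, and hence in $C\times C$.
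\end{proof}

We turn to property \Q. The next lemma extracts identities from it.

\begin{lemma}\label{extract}
Suppose that $E/\theta$ is a topological algebra for the quotient topology whenever $\theta$ is a closed congruence on a zero-dimensional metrisable $\Vc$-algebra $E$. Let $f(x,\bar v)$ be a term that depends on at least one of the variables $\bar v$. Then there are $m_1,\dots,m_k\in M$ and a term $g$ such that
\begin{equation}\label{weak}
f(x,\bar v)=g\bigl(m_1(x,y,y,z),\dots,m_k(x,y,y,z),\bar v\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $n$ be the length of $\bar v$, and let $H\subseteq\Phi$ be the subalgebra generated by $M$ and $\bar v$. Note that $R_H$ contains all $v^k_j$. Write $\varepsilon\colon R\to R$ and $\varepsilon_0\colon\Phi\to\Phi$ for the substitutions $w\mapsto y$, so that $\varepsilon_0\rho_j\varepsilon=\varepsilon_0\rho_j$. We have to prove that $f\in\varepsilon_0(H)$. Suppose that this is false. We also have $f\notin\varepsilon_0(\Phi_0)=F(x,y,z)$, because $f$ depends on one of the $v^k$.

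Let $E=\Pi(R,R_H)$, which is zero-dimensional and metrisable by Lemmas \ref{restricted} and \ref{open}. Define a congruence $\theta$ on $E$ by
\[
e\mathrel{\theta}e'\quad\Longleftrightarrow\quad\varepsilon(e_i)=\varepsilon(e'_i)\text{ for all }i.
\]
It is closed, since the homomorphisms $r_m\varepsilon$ are tame and the $r_m$ separate points. Let $q\colon E\to E/\theta$ be the quotient map, and put
\[
d_{ij}=f\bigl([x_j]_i,[v^1_j]_i,\dots,[v^n_j]_i\bigr)\in E.
\]
If $e\mathrel{\theta}d_{ij}$, then $\varepsilon(e_i)=f(x_j,v^1_j,\dots,v^n_j)$, so $\varepsilon_0\rho_j(e_i)=f(x,\bar v)$. Consequently
\begin{equation}\label{far}
e\mathrel{\theta}d_{ij}\quad\Longrightarrow\quad e_i\notin R_H\ \text{ and }\ \rho_j(e_i)\notin\Phi_0.
\end{equation}

It follows that the $\theta$-classes of the $d_{ij}$ form a locally finite family. Indeed, given $e\in E$, let $S$ be a finite set outside of which $e_i\in R_H$. For $i\in S$, choose a neighbourhood $W_i$ of $e_i$ as in (R2). By \eqref{far}, the neighbourhood $\prod_{i\in S}W_i\times R_H^{\N\setminus S}$ of $e$ meets the class of $d_{ij}$ for only finitely many pairs $(i,j)$.

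Each class is closed, so their union is closed. Hence $Z=\{q(d_{ij})\mid i,j\in\N\}$ is closed for the quotient topology. By \eqref{far}, $Z$ does not contain $q(f(\z,\dots,\z))$, since all coordinates of $f(\z,\dots,\z)$ lie in $R_H$.

By hypothesis $f$ is continuous on $E/\theta$. So $q(\z)$ has a neighbourhood $O$ such that $f(O,\dots,O)$ does not meet $Z$. By the two parts of Lemma \ref{arens}, there are $i$ and $j$ for which $q[x_j]_i$ and all $q[v^k_j]_i$ lie in $O$. Then $q(d_{ij})\in f(O,\dots,O)$, a contradiction.
\end{proof}

Identity \eqref{weak} looks too weak to be sufficient, because the $m_l$ need not be witnesses of anything. But the lemma can be applied to the $m_l$ themselves, and this leads to the right condition.

\begin{definition}
A term $f(x_1,\dots,x_n)$ is \emph{decomposable} if there are approximations $u_1,\dots,u_k$, indices $i_1,\dots,i_k\in\{1,\dots,n\}$ and a term $g$ such that
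\begin{equation}\label{decomposition}
f(x_1,\dots,x_n)=g\bigl(u_1(x_{i_1},z),\dots,u_k(x_{i_k},z)\bigr),
\end{equation}
where $z$ is a new variable.
\end{definition}

\begin{theorem}\label{quotienttheorem}
For a variety $\Vc$, the following conditions are equivalent:
\begin{enumerate}
\item $\Vc$ has property \Q;
\item the quotient of every zero-dimensional metrisable $\Vc$-algebra by a closed congruence is a topological algebra for the quotient topology;
\item every term that depends on at least two variables is decomposable;
\item every basic operation that depends on at least two variables is decomposable.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are trivial.

(2)$\Rightarrow$(3). First, a term $f(x,\bar v)$ that depends on one of the variables $\bar v$ is Mal'tsev in $x$. Indeed, write it as in \eqref{weak}, and put
\[
t=g\bigl(m_1(x,y,w,z),\dots,m_k(x,y,w,z),\bar v\bigr).
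\]
Substituting $y$ for $w$ in $t$ gives $f(x,\bar v)$. Substituting $y$ for $x$ gives $f(w,\bar v)$, by \eqref{M} and \eqref{weak}. So $t$ is a witness.

Next, every $m\in M$ is Mal'tsev in $x$. If $m$ depends on one of $y,w,z$, this is what we have just shown. Otherwise $m=s(x)$ for a unary term $s$, and \eqref{M} reads $s(y)=s(w)$, so rule (a) applies. By rule (d), the terms $u_l(x,z)=m_l(x,z,z,z)$ are therefore approximations. Substituting $z$ for $y$ in \eqref{weak}, we obtain
\begin{equation}\label{onevariable}
f(x,\bar v)=g\bigl(u_1(x,z),\dots,u_k(x,z),\bar v\bigr)
\end{equation}
for every term $f(x,\bar v)$ that depends on one of the variables $\bar v$.

Now let $f(x_1,\dots,x_n)$ depend on at least two variables. Suppose that, for some $r\leq n$, we have written
\[
f=g_r(\bar a_1,\dots,\bar a_{r-1},x_r,\dots,x_n),
\]
where $\bar a_i$ is a list of terms $u(x_i,z)$ with $u\in G$. For $r=1$ we can take $g_1=f$. The term $g_r$ depends on some argument other than the one occupied by $x_r$, since otherwise $f$ would depend on $x_r$ at most. Applying \eqref{onevariable} to $g_r$, with $x_r$ in the role of $x$, gives an expression of the same form with $r+1$ in place of $r$. After $n$ steps we reach \eqref{decomposition}.

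(4)$\Rightarrow$(1). We proceed in four steps.

\emph{Step 1: a term $h$ that depends on at least two variables is Mal'tsev in each variable.} We use induction on the construction of $h$. Write $h=f(h_1,\dots,h_n)$ with $f$ a basic operation. If $f$ depends on at most one variable, then $h=s(h_i)$ for some $i$ and a unary term $s$. The term $h_i$ depends on at least two variables, and we conclude by induction and rule (b). Otherwise $f$ is decomposable, so
\[
h=g\bigl(u_1(h_{i_1},z),\dots,u_k(h_{i_k},z)\bigr)
\]
with $z$ a new variable, and rules (c) and (b) apply.

\emph{Step 2: if $t(x,y,w,\bar c)$ is a witness for $f(x,\bar c)$, then $t$ is itself Mal'tsev in $x$.} By Step 1 and rule (a), we need only consider the case $t=s(x)$ with $s$ unary. Then $s(x)=f(x,\bar c)=t(y,y,x,\bar c)=s(y)$, so rule (a) applies again.

Let now $E$ be a topological algebra and $q\colon E\to B=E/\theta$ a quotient homomorphism, where $B$ has the quotient topology. Call a map $s\colon E\to E$ \emph{admissible} if $s=f(-,\bar e)$, where $f(x,\bar c)$ is a term that is Mal'tsev in $x$ and $\bar e$ is a list of elements of $E$. Such a map is continuous, and induces a map $\bar s\colon B\to B$.

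\emph{Step 3: if $s$ is admissible, $U\subseteq E$ is open and $s(a)\in U$, then $q(a)$ has an open neighbourhood $O$ in $B$ with $\bar s(O)\subseteq q(U)$.} Put
\[
O=\{q(e)\mid s'(e)\in U\text{ for some admissible }s'\text{ with }\overline{s'}=\bar s\}.
\]
Clearly $q(a)\in O$ and $\bar s(O)\subseteq q(U)$. To prove that $q^{-1}(O)$ is open, let $e'$ be one of its points. There are $e\mathrel{\theta}e'$ and an admissible $s'=f(-,\bar e)$ with $\overline{s'}=\bar s$ and $s'(e)\in U$. Let $t$ be a witness for $f$, and put
\[
s''=t(-,e',e,\bar e).
\]
By Step 2 this map is admissible. Since $e\mathrel{\theta}e'$, it induces the same map on $B$ as $t(-,e,e,\bar e)=s'$. Moreover
\[
s''(e')=t(e',e',e,\bar e)=s'(e)\in U.
\]
Hence $(s'')^{-1}(U)$ is an open neighbourhood of $e'$ contained in $q^{-1}(O)$.

\emph{Step 4: each basic operation $f$ is continuous on $B$.} Unary terms are continuous on $B$, because $q$ is a quotient map. This settles the case where $f$ depends on at most one variable. Otherwise write $f$ as in \eqref{decomposition}. Let $a_1,\dots,a_n\in E$, let $W\subseteq B$ be an open set containing $f(qa_1,\dots,qa_n)$, and fix any $c\in E$. As $g$ is continuous on $E$, there are open sets $U_l\ni u_l(a_{i_l},c)$ with
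\[
g(U_1,\dots,U_k)\subseteq q^{-1}(W).
\]
The maps $u_l(-,c)$ are admissible. So Step 3 gives open sets $O_l\ni qa_{i_l}$ with $u_l(O_l,qc)\subseteq q(U_l)$. The tuples $(b_1,\dots,b_n)$ with $b_{i_l}\in O_l$ for all $l$ form a neighbourhood of $(qa_1,\dots,qa_n)$ in $B^n$. By \eqref{decomposition}, $f$ maps it into $g(qU_1,\dots,qU_k)\subseteq W$.
\end{proof}

For most familiar varieties, the theorem is a literal converse of Mal'tsev's.

\begin{corollary}\label{converse}
Suppose that $\Vc$ has a term $f$ depending on at least two variables, and unary terms $s_1,\dots,s_n$, such that $f(s_1(x),\dots,s_n(x))=x$. Then $\Vc$ has property \Q{} if and only if it is a Mal'tsev variety.
\end{corollary}
\begin{proof}
If \Q{} holds, then $f$ is decomposable, so that
\[
x=g\bigl(u_1(s_{i_1}(x),z),\dots,u_k(s_{i_k}(x),z)\bigr).
\]
By rules (c) and (b) we get $x\in G$, and Lemma \ref{terms} applies. The converse is Lemma \ref{known}(2).
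\end{proof}

\section{Examples}

We apply the two theorems to several classes of varieties, among them those studied in \cite{JS-Goursat,Everaert}.

\subsection{Units and idempotent terms}\label{idempotent}
An idempotent term that depends on at most one variable is a projection. Hence Corollary \ref{converse} applies, with $s_i(x)=x$, to every variety having an idempotent term that is not a projection. It also applies to every non-trivial variety with a binary operation and a two-sided unit, since $x\cdot1=x$. Thus \Q{} fails for monoids, semirings, semilattices, lattices and quandles, and for each of their subvarieties that has no Mal'tsev term and whose binary operations are not all projections. In each case it fails already for a closed congruence on a zero-dimensional metrisable algebra.

\subsection{Goursat and ideal determined varieties}
A Goursat variety has ternary terms $r$ and $s$ with
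\[
r(x,y,y)=x,\qquad r(x,x,y)=s(x,y,y),\qquad s(x,x,y)=y
\]
(see \cite{HM}). The term $r$ is idempotent, and if it is a projection then the variety has a Mal'tsev term. An ideal determined variety has a term $s$ with $s(x,0)=x$ and $s(x,x)=0$ (see \cite{GU}). Unless the variety is trivial, this $s$ depends on both variables.

So in both classes, \Q{} is equivalent to the four conditions of Theorem \ref{descenttheorem}. For instance, implication algebras form a Goursat variety that is not Mal'tsev \cite{Mitschke}. Their category of regular epimorphisms is almost exact \cite{JS-Goursat}. Yet topological implication algebras do not form a regular category, have non-effective descent morphisms, and are not closed under topological quotients.

\subsection{Semigroups}
Here \Q{} is strictly weaker than the Mal'tsev condition, and Theorem \ref{quotienttheorem} yields a complete list. We write $S^2$ for the set of products in a semigroup $S$, and $S^1$ for $S$ with a unit adjoined.

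\begin{proposition}
A variety $\Vc$ of semigroups has property \Q{} if and only if it satisfies $xy=xz$, or it satisfies $xy=zy$, or $S^2$ is a group for every non-empty $S\in\Vc$.
\end{proposition}
\begin{proof}
The first two cases are those in which the product depends on at most one variable, and then \Q{} holds. Assume from now on that it depends on both.

Suppose that \Q{} holds, and let $S\in\Vc$ be non-empty. The product is decomposable, and hence Mal'tsev in each variable. So there is a word $t(x,y,w,v)$ with
\[
t(x,y,y,v)=xv=t(y,y,x,v).
\]
One of $y,w$ occurs in $t$, since otherwise $xv=yv$. Hence $S^2\subseteq S^1yS^1$ for every $y\in S$. If $t$ begins with $x$, $y$ or $w$, then one of the two identities gives $S^2\subseteq yS^1$. If $t$ begins with $v$, then $ab\in bS^1$ for all $a,b\in S$, so $S^1yS^1\subseteq yS^1$, and again $S^2\subseteq yS^1$. Dually, $S^2\subseteq S^1y$. Taking $y=g^2$ with $g\in S^2$, we find $gS^2=S^2=S^2g$. So $S^2$ is a group.

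Conversely, suppose that $S^2$ is always a group. Then the free semigroup of $\Vc$ on one generator is finite, so there is a $k\geq2$ such that $x^k$ is always idempotent. It must be the unit of $S^2$. It follows that $x^{k+1}$ is an approximation, with witness $xy^{k-1}w$, and that $xy=x^{k+1}y^{k+1}$. So the product is decomposable.
\end{proof}

For example, the variety of commutative semigroups with $xyz^2=xy$ has property \Q. It contains the semigroups with constant multiplication, so it is not a Mal'tsev variety. Its topological algebras are therefore closed under topological quotients, but do not form a regular category.

\subsection{Iterated regular epimorphisms}
For a category $\Ac$, let $\Reg(\Ac)$ be the full subcategory of the arrow category determined by the regular epimorphisms, and let $\Reg^n$ be the $n$-th iterate of this construction.

\begin{proposition}\label{iterated}
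For any variety $\Vc$ and any $n\geq1$, the category $\Reg^n(\Top(\Vc))$ is regular if and only if it is almost exact, if and only if $\Vc$ is a Mal'tsev variety.
\end{proposition}
\begin{proof}
By Lemma \ref{known}(3) and Theorem \ref{descenttheorem}, it suffices to show that regular epimorphisms are pullback-stable in $\Top(\Vc)$ when $\Reg^n(\Top(\Vc))$ is regular. For any category $\Ac$, the functor $\Ac\to\Reg(\Ac)$ that sends an object to its identity has the domain functor as a right adjoint and the codomain functor as a left adjoint. Iterating, we obtain a functor $I\colon\Top(\Vc)\to\Reg^n(\Top(\Vc))$ that preserves pullbacks and regular epimorphisms, and a left adjoint $J$ of $I$ with $JI=1$. If $p'$ is a pullback of a regular epimorphism in $\Top(\Vc)$, then $I(p')$ is a regular epimorphism. Hence so is $p'=JI(p')$.
\end{proof}

\section{Remarks}

\subsection{}
In \cite[Section 4.1]{Everaert} it is left open whether $\Reg(\Ac)$ can be regular for a regular category $\Ac$ that satisfies neither of the two sufficient conditions $(\mathsf{G}^-)$ and $(\mathsf{Id}^-)$ given there. Proposition \ref{iterated} shows that this never happens for $\Ac=\Top(\Vc)$. If $\Reg(\Top(\Vc))$ is regular, then $\Vc$ is a Mal'tsev variety, and $\Top(\Vc)$ satisfies $(\mathsf{G}^-)$ by \cite[Section 3.3]{Everaert}.

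\subsection{}
Theorem \ref{quotienttheorem} also describes the varieties whose free topological algebra functor $T$ preserves quotient maps. Being a left adjoint, $T$ sends quotient maps to regular epimorphisms, and under \Q{} these are quotient maps.

Conversely, assume that $T$ preserves quotient maps. Let $q\colon E\to B$ be a surjective homomorphism, where $E$ is a topological algebra and $B$ has the quotient topology. The underlying algebra of $T(B)$ is free on the set $B$, so there is an evaluation homomorphism $T(B)\to B$. Its composite with the quotient map $T(q)$ is the continuous map $T(E)\to E\to B$, so it is continuous. An $n$-ary operation of $B$ factors as $B^n\to T(B)^n\to T(B)\to B$, and is therefore continuous too.

\subsection{}
In the proof of Lemma \ref{extract}, one may replace $E$ by the subalgebra generated by the elements $[c]_i$. So for a countable signature, \Q{} can be tested on countable metrisable algebras. By contrast, Lawson and Madison \cite{LM} proved that the quotient of a locally compact, $\sigma$-compact Hausdorff semigroup by a closed congruence is always a topological semigroup.

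\subsection{}
For the variety generated by a finite algebra of finite signature, property \Q{} is decidable. The finitely generated free algebras are finite and computable, and $G$ can be read off from $F(x,y,w,z)$. Condition (4) of Theorem \ref{quotienttheorem} then asks whether finitely many given elements lie in given subalgebras of the algebras $F(x_1,\dots,x_n,z)$.

\subsection{}
We have not described the individual descent morphisms and effective descent morphisms of $\Top(\Vc)$ when $\Vc$ has no Mal'tsev term. For the variety of sets this is done in \cite{DK} and \cite{RT}. Theorem \ref{descenttheorem} shows that for every other such variety, too, two different descriptions will be needed, and that neither can be ``all regular epimorphisms''.

\begin{thebibliography}{99}

\bibitem{Arens}
R.~Arens, \emph{Note on convergence in topology}, Math. Mag. \textbf{23} (1950), 229--234.

\bibitem{BJ}
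D.~Bourn and Z.~Janelidze, \emph{Approximate Mal'tsev operations}, Theory Appl. Categ. \textbf{21} (2008), 152--171.

\bibitem{Braconnier}
J.~Braconnier, \emph{Sur les groupes topologiques localement compacts}, J. Math. Pures Appl. \textbf{27} (1948), 1--85.

\bibitem{DK}
B.~J. Day and G.~M. Kelly, \emph{On topological quotient maps preserved by pullbacks or products}, Proc. Cambridge Philos. Soc. \textbf{67} (1970), 553--558.

\bibitem{Everaert}
T.~Everaert, \emph{Effective descent morphisms of regular epimorphisms}, J. Pure Appl. Algebra \textbf{216} (2012), 1896--1904. Numbering refers to the arXiv preprint of 2011.

\bibitem{GU}
H.~P. Gumm and A.~Ursini, \emph{Ideals in universal algebras}, Algebra Universalis \textbf{19} (1984), 45--54.

\bibitem{HM}
J.~Hagemann and A.~Mitschke, \emph{On $n$-permutable congruences}, Algebra Universalis \textbf{3} (1973), 8--12.

\bibitem{JS-preorders}
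G.~Janelidze and M.~Sobral, \emph{Finite preorders and topological descent I}, J. Pure Appl. Algebra \textbf{175} (2002), 187--205.

\bibitem{JS-Goursat}
G.~Janelidze and M.~Sobral, \emph{Descent for regular epimorphisms in Barr exact Goursat categories}, Appl. Categ. Structures \textbf{19} (2011), 271--276.

\bibitem{JST}
G.~Janelidze, M.~Sobral, and W.~Tholen, \emph{Beyond Barr exactness: effective descent morphisms}, Categorical Foundations, Encyclopedia Math. Appl., vol.~97, Cambridge University Press, 2004, pp.~359--405.

\bibitem{JT}
G.~Janelidze and W.~Tholen, \emph{Facets of descent II}, Appl. Categ. Structures \textbf{5} (1997), 229--248.

\bibitem{JP}
P.~T. Johnstone and M.~C. Pedicchio, \emph{Remarks on continuous Mal'cev algebras}, Rend. Istit. Mat. Univ. Trieste \textbf{25} (1993), 277--297.

\bibitem{LM}
J.~D. Lawson and B.~Madison, \emph{On congruences and cones}, Math. Z. \textbf{120} (1971), 18--24.

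\bibitem{Maltsev}
A.~I. Mal'tsev, \emph{On the general theory of algebraic systems} (in Russian), Mat. Sb. (N.S.) \textbf{35} (1954), 3--20.

\bibitem{Mitschke}
A.~Mitschke, \emph{Implication algebras are $3$-permutable and $3$-distributive}, Algebra Universalis \textbf{1} (1971), 182--186.

\bibitem{RT}
J.~Reiterman and W.~Tholen, \emph{Effective descent maps of topological spaces}, Topology Appl. \textbf{57} (1994), 53--69.

\bibitem{SS}
O.~V. Sipacheva and A.~A. Solonkov, \emph{Free topological Mal'tsev algebras}, arXiv:2412.10379 (2024).

\bibitem{Taylor}
W.~Taylor, \emph{Varieties of topological algebras}, J. Austral. Math. Soc. Ser. A \textbf{23} (1977), 207--241.

\end{thebibliography}

\end{document}
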